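\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Maximisers of the gradient of the torsion function]{Maximisers of the gradient of the torsion function under quermassintegral constraints: optimal regularity, uniqueness and non-convex competitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

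\begin{abstract}
We consider the maximisation of $\|\nabla w_\Om\|_\infty$, where $w_\Om$ is the torsion function, among convex sets $\Om\subset\R^d$ with prescribed volume, perimeter, or any other intrinsic volume, of order $k\in\{1,\dots,d\}$. In every dimension the maximiser is unique. Its boundary consists of one flat ball and a real analytic cap of revolution with positive curvatures. The two pieces meet with regularity exactly $C^{1,1/2}$ for the volume, $C^{1,1}$ for the perimeter, and $C^{1,1/(d-k)}$ for any $k<d$. The same set maximises the slope of the torsion function at a supporting hyperplane among all bounded open sets, convex or not, and a quadratic stability estimate holds.
\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020): 49Q10, 35R35, 35B50, 52A40.

\section{Introduction}

Let $d\ge2$. The torsion function of a bounded open set $\Om\subset\R^d$ is the function $w_\Om\in H^1_0(\Om)$ which satisfies
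$$
\begin{cases}-\Delta w_\Om=1&\text{in }\Om,\\ w_\Om=0&\text{on }\partial\Om.\end{cases}
$$
For $d=2$, $|\nabla w_\Om|$ is the shear stress in a twisted elastic bar with cross section $\Om$. Accordingly, $\|\nabla w_\Om\|_\infty$ is called the \emph{maximum stress}, and a boundary point where it is reached is a \emph{fail point}.

Hoskins and Steinerberger \cite{HS} looked for the planar convex set of given area with the largest maximum stress; see also Huang \cite{Hu}. Burdzy, Ftouhi and Mariano \cite{BFM} showed that planar maximisers exist for both the area and the perimeter constraint, are of class $C^1$, and have a segment in their boundary. Van den Berg, Bucur and Nahon \cite[Theorem 4]{BBN} treated every dimension. They proved that maximisers under a volume or a perimeter constraint exist, are $C^1$, and are flat around each fail point. They also proved that one maximiser is rotationally symmetric, and that for the perimeter all of them are, with at most two flat parts if $d\ge3$. Their theorem leaves open uniqueness, the symmetry of all maximisers for the volume, the number of flat parts, and regularity beyond $C^1$.

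Young \cite{Yo} recently settled the planar area problem. He gave a conformal parametrisation of the maximiser in terms of an eigenfunction of the half-Laplacian. From it he obtained uniqueness, quadratic stability, and the fact that the boundary is a segment joined in a $C^{1,1/2}$ way to an analytic arc of positive curvature. His comparison argument also allows star-shaped competitors.

We answer these questions in every dimension and for both constraints, without an explicit formula for the maximiser. The method covers all quermassintegrals. Throughout the paper $k\in\{1,\dots,d\}$ and $j=d-k$. For a bounded open set $\Om$ we put
$$
G_k(\Om)=\int \Hm^k(\Om|E)\dd E ,
$$
where $\Om|E$ is the orthogonal projection on the $k$-dimensional subspace $E$, and $\mathrm dE$ is the rotation invariant probability measure. Thus $G_d$ is the volume. For convex sets $G_k$ is a multiple of the $k$-th intrinsic volume; in particular $G_{d-1}$ is a multiple of the perimeter and $G_1$ is the mean width. By scaling we fix the value of the constraint, and consider
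\begin{equation}\label{pb}
c_{d,k}:=\sup\{\|\nabla w_\Om\|_\infty:\ \Om\subset\R^d\text{ bounded, open and convex},\ G_k(\Om)=1\}.
\end{equation}
We write $\HH=\R^{d-1}\times(0,\infty)$ and $x=(x',x_d)$. We denote by $\sigma_j$ the $j$-th elementary symmetric function of the principal curvatures, with $\sigma_0=1$.

\begin{theorem}\label{thA}
Problem \eqref{pb} has exactly one solution up to rigid motions. Let $K$ be this solution, placed so that $K\subset\HH$ and $0$ is a fail point. Then the following hold.
\begin{enumerate}
\item[1.] The set $K$ is rotationally symmetric about $\R e_d$, and $0$ is its only fail point.
\item[2.] The boundary of $K$ is the union of a flat ball $\{|x'|\le r_0,\ x_d=0\}$, $r_0>0$, and of a real analytic hypersurface $\Gamma=\partial K\cap\HH$ whose principal curvatures are everywhere positive. If $P$ is the Poisson kernel of $K$ with pole $0$, then for some constant $c>0$
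\begin{equation}\label{fb}
|\nabla w_K|\,|\nabla P|=c\,\sigma_{d-k}\quad\text{on }\Gamma .
\end{equation}
\item[3.] The set $K$ is of class $C^{1,\alpha_*}$, where
$$\alpha_*=\tfrac12\ \text{ if }k=d,\qquad \alpha_*=\tfrac1{d-k}\ \text{ if }k<d .$$
This is optimal: for some $A>0$, the points of $\Gamma$ satisfy $x_d\sim A(|x'|-r_0)^{1+\alpha_*}$ as $x_d\to0$. In particular the maximiser for the perimeter is $C^{1,1}$ and is not $C^2$.
\end{enumerate}
\end{theorem}

Equation \eqref{fb} is the Euler--Lagrange equation which one would write if there were no convexity constraint. Convexity cannot simply be deleted from \eqref{pb}, because the stress is infinite at a re-entrant corner. However, all that is needed is a supporting hyperplane at the point where the stress is measured.

\begin{theorem}\label{thB}
For every bounded open set $\Om\subset\R^d$ and every $x\in\Om$,
$$
w_\Om(x)\le c_{d,k}\,G_k(\Om)^{1/k}\operatorname{dist}\big(x,\partial(\operatorname{conv}\Om)\big),
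$$
and the constant is sharp.
\end{theorem}

Cauchy's inequality $G_{d-1}(\Om)\le\frac{\omega_{d-1}}{d\omega_d}\operatorname{Per}(\Om)$, where $\omega_d=|B_1|$, is an equality for convex sets. So the case $k=d-1$ contains the sharp bound in terms of the perimeter for non-convex sets.

For a bounded open set $\Om\subset\HH$, with $w_\Om$ extended by zero, we define
$$
J(\Om)=\limsup_{t\to0^+}\frac{w_\Om(te_d)}{t}.
$$
This is the maximum stress when $\Om$ is convex and $0$ is a fail point. Uniqueness holds in the following quantitative form.

\begin{theorem}\label{thC}
There is $\gamma=\gamma(d,k)>0$ such that every bounded, open, connected set $\Om\subset\HH$ with $G_k(\Om)=1$ satisfies
$$
J(\Om)\le c_{d,k}\big(1-\gamma\,|\Om\triangle K|^2\big).
$$
The exponent $2$ cannot be lowered, even for convex $\Om$.
\end{theorem}

The proof starts by comparing an arbitrary open set with the dilates of a convex set $K$. This bounds $J(\Om)$ from above and $G_k(\Om)$ from below in terms of two probability measures $\mu$ and $\lambda$ on $\partial K$. The bound for $J$ is an integrated form of Hadamard's formula. For planar star-shaped sets it corresponds to the concavity of $J$ in the radial function, which is the key observation of \cite{Yo}. The main step is to show that $\mu=\lambda$ for a symmetric maximiser, that is, that the convexity constraint is inactive. For this we use the concavity of $|\nabla w_K|$ and the convexity of $|\nabla P|^{-1/d}$ along boundary segments. Similar information along segments was used for the Bernoulli problem by Henrot and Shahgholian \cite{HSh}. The same two properties enter the proofs that the curvature is positive and that the exponent $1/2$ is optimal.

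\medskip
\textbf{Organisation of the paper.} Section \ref{s2} fixes the notation and recalls known results. The comparison inequalities are proved in Section \ref{s3} and the concavity properties in Section \ref{s4}. In Section \ref{s5} we derive the free boundary condition, and in Section \ref{s6} we study the regularity and the curvature of the boundary. Section \ref{s7} completes the proofs of the three theorems. Section \ref{s8} gives uniqueness for the diameter and circumradius constraints.

\section{Preliminaries}\label{s2}

The functionals $J$ and $G_k$ are nondecreasing under inclusion, and homogeneous of degrees $1$ and $k$. If $\Om$ is convex, then $w_\Om^{1/2}$ is concave \cite{Ke}, and functions in $H^1_0(\Om)$ with bounded Laplacian are Lipschitz and belong to $H^2(\Om)$ \cite{Gr}. We use three results of \cite{BBN} on bounded open convex sets.
\begin{itemize}
\item[(F1)] \cite[Theorem 1]{BBN} The function $w_\Om$ is differentiable on $\ov\Om$, and a fail point exists. At a boundary point $y$ with more than one supporting hyperplane, $\nabla w_\Om(y)=0$ and $\nabla w_\Om(x)\to0$ as $x\to y$.
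\item[(F2)] \cite[Theorem 2]{BBN} The maximum stress is continuous under Hausdorff convergence.
\item[(F3)] \cite[Theorem 3 and Section 5]{BBN} If $\Om$ maximises the maximum stress under a nondecreasing, positively homogeneous constraint, then each fail point is the centre of a $(d-1)$-dimensional ball contained in $\partial\Om$.
\end{itemize}

Let $B_\delta^+=B_\delta\cap\HH$, and let $\FF$ be the class of bounded open convex sets $K\subset\HH$ which contain some $B_\delta^+$. For $K\in\FF$ we write $w=w_K$ and $\Gamma=\partial K\cap\HH$. We denote by $\nu$ the outer normal, and put $h(y)=y\cdot\nu(y)$. Then $h>0$ on $\Gamma$, and each ray from $0$ in $\HH$ meets $\Gamma$ exactly once. The gauge $\rho(x)=\inf\{t>0:x\in t\ov K\}$ is convex and lower semicontinuous, and it equals $1$ on $\ov\Gamma$.

\smallskip\noindent{\bf The Poisson kernel.}
Let $P_0(x)=\frac{2}{d\omega_d}x_d|x|^{-d}$. Choose $\delta$ with $B^+_{2\delta}\subset K$, and $\chi\in C_c^\infty(B_\delta)$ equal to $1$ near $0$. The function $g=2\nabla\chi\cdot\nabla P_0+P_0\Delta\chi$ is bounded. If $U$ is smooth in $B_\delta\cap\ov\HH$ and vanishes on $\{x_d=0\}$, Green's formula gives $\partial_dU(0)=\int_\HH (gU-\chi P_0\Delta U)$. In particular
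\begin{equation}\label{Jint}
J(\Om)=\int_\HH\chi P_0+\int_\HH g\,w_\Om\qquad\text{whenever }B_\delta^+\subset\Om\subset\HH .
\end{equation}
Let $p\in H^1_0(K)$ solve $-\Delta p=g$. The Poisson kernel of $K$ with pole $0$ is $P=\chi P_0+p$. It is harmonic in $K$ and vanishes on $\partial K\sm\{0\}$. Moreover $0<P\le P_0$, and $P_0-P\to0$ at $0$. On $\partial K\sm\{0\}$ we set
$$a=|\nabla w|,\qquad b=|\nabla P|,\qquad Q=ab ,$$
in the sense of traces. These functions are bounded on $\Gamma$. If $U\in H^1(K)$ is harmonic with zero trace on $\partial K\sm\Gamma$, then
\begin{equation}\label{rep}
\partial_dU(0)=-\int_KU\Delta p=\int_\Gamma U\,b\dd\Hd .
\end{equation}

\smallskip\noindent{\bf Projections.}
We recall some facts from \cite[Sections 2.3, 4.2 and 4.4]{Sc}. Consider the pairs $(y,u)$, where $u$ is an outer unit normal at $y\in\partial K$. The area measure of the parallel surface $\{y+tu\}$, viewed as a measure on these pairs, is a polynomial in $t>0$. The coefficient of $t^j$ is, up to normalisation, the support measure of order $k-1$; we call it $\Theta$. On smooth parts of $\partial K$ it equals $\sigma_j\Hd$. Let $\lambda$ be the probability measure on $\partial K$ proportional to the image of $(y\cdot u)\,\Theta$ under $(y,u)\mapsto y$. It is carried by $\ov\Gamma$.

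For almost every $E$, each point $z$ of the relative boundary $\partial(K|E)$ is the projection of exactly one point $y_E(z)\in\ov K$. If $k<d$, then $0$ is interior to $K|E$ for almost every $E$. The projection formula states that the average over $E$ of the boundary measures of $K|E$, lifted to the pairs $(y_E(z),\nu_{K|E}(z))$, is a constant multiple of $\Theta$. Hence, with $h_E(z)=z\cdot\nu_{K|E}(z)$, every bounded Borel function $f$ satisfies
\begin{equation}\label{proj}
\int\!\!\int_{\partial(K|E)}f(y_E(z))\,h_E(z)\dd\Hm^{k-1}(z)\dd E=k\,G_k(K)\int f\dd\lambda .
\end{equation}
The constant is found by taking $f=1$.

\smallskip\noindent{\bf Symmetric sets.}
We call $K\in\FF$ \emph{symmetric} if it is invariant under all orthogonal maps fixing $e_d$. Its meridian section is the planar convex set $D=\{(r,z):re_1+ze_d\in K\}$, and its flat part is a ball of radius $r_0$. The meridian of $\Gamma$ is a curve $(r(s),z(s))$, with arclength $s\in[0,L]$, running from the \emph{rim} $(r_0,0)$ to the \emph{pole} on the axis. Its tangent is $(\cos\theta,\sin\theta)$, where $\theta$ is nondecreasing. We put $\theta(0^-)=0$ and $\theta(L^+)=\pi$. At smooth points the principal curvatures are $\kappa=\theta'$ and, $d-2$ times, $\sin\theta/r$. Up to the angular factor, the parallel surface has area element $(r+t\sin\theta)^{d-2}(\mathrm ds+t\dd\theta)$. So $\Theta$ is given by
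\begin{equation}\label{Theta}
\binom{d-2}{j}r^{k-2}\sin^j\theta\dd s+\binom{d-2}{j-1}r^{k-1}\sin^{j-1}\theta\dd\theta .
\end{equation}
Here $\theta$ runs through the whole interval of a jump, and binomial coefficients out of range are zero.

\section{Comparison with the dilates of a convex set}\label{s3}

\begin{lemma}\label{lcomp}
Let $K\in\FF$. Then $\mu:=J(K)^{-1}Qh\,\Hd|_\Gamma$ is a probability measure, and every bounded open set $\Om\subset\HH$ satisfies
\begin{align}
J(\Om)&\le J(K)\int\!\!\int_0^\infty 1_\Om(sy)\dd s\dd\mu(y),\label{cJ}\\
G_k(\Om)&\ge G_k(K)\int\!\!\int_0^\infty 1_\Om(sy)\,ks^{k-1}\dd s\dd\lambda(y).\label{cG}
\end{align}
\end{lemma}

\begin{proof}
Replacing $\Om$ by $\Om\cup B_\eps^+$ does not decrease $J$, and changes the right-hand side of \eqref{cJ} by $O(\eps)$. So for \eqref{cJ} we may assume that $\Om$ contains a half-ball. By exhaustion and \eqref{Jint}, we may also assume that $\Om$ is regular for the Dirichlet problem.

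Put $\varphi(t)=J(\Om\cap tK)$ and let $0<s<t$. Let $U\ge0$ be the harmonic function in $sK$ with boundary values $w_{\Om\cap tK}$. The function $w_{\Om\cap tK}-w_{\Om\cap sK}$ is harmonic in $\Om\cap sK$. It equals $U$ on $\partial(sK)$ and $0$ on $\partial\Om$, so it is at most $U$. Moreover $w_{\Om\cap tK}\le1_\Om w_{tK}$, and the Poisson kernel of $sK$ is $s^{1-d}P(\cdot/s)$. Hence \eqref{rep} gives
\begin{equation}\label{incr}
0\le\varphi(t)-\varphi(s)\le\frac{t^2}{s}\int_\Gamma 1_\Om(sy)\,w(sy/t)\,b(y)\dd\Hd(y).
\end{equation}
Since $w$ is Lipschitz, $\varphi$ is locally Lipschitz. For almost every $y\in\Gamma$ we have $w(\tau y)/(1-\tau)\to a(y)h(y)$ as $\tau\uparrow1$. Letting $t\downarrow s$, we obtain by dominated convergence
$$\varphi'(s)\le\int_\Gamma1_\Om(sy)\,Qh\dd\Hd\qquad\text{for almost every }s.$$
If $\Om=K$ and $t<1$, the second inequality in \eqref{incr} is an equality and $\varphi(s)=sJ(K)$. Thus $\mu$ has mass one. In general $\varphi(s)\le sJ(K)$, and $\varphi(t)=J(\Om)$ for large $t$. Integration gives \eqref{cJ}.

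If $sy_E(z)\in\Om$, then $sz\in\Om|E$. Polar coordinates based on $\partial(K|E)$ therefore give
$$\Hm^k(\Om|E)\ge\int_{\partial(K|E)}\int_0^\infty1_\Om(sy_E(z))\,s^{k-1}\dd s\;h_E(z)\dd\Hm^{k-1}(z).$$
Averaging over $E$ and using \eqref{proj}, we get \eqref{cG}.
\end{proof}

The same two measures give the first variations of $J$ and $G_k$.

\begin{lemma}\label{lvar}
Let $K\in\FF$, and let $\psi:\R^d\to[0,\infty)$ be convex and positively $1$-homogeneous. For $t\ge0$ the sets $K_t=\{x\in\HH:\rho(x)+t\psi(x)<1\}$ belong to $\FF$, and
$$\frac{\mathrm d}{\mathrm dt}\Big|_{t=0^+}\log\frac{J(K_t)}{G_k(K_t)^{1/k}}=\int\psi\dd(\lambda-\mu).$$
\end{lemma}

\begin{proof}
Clearly $K_t\in\FF$. Take $\zeta\in C_c^\infty(\R^d)$ equal to $0$ on $B_\delta$ and to $1$ near $\ov\Gamma$. For small $t$, the map $\Phi_t(x)=x/(1+t\zeta(x)\psi(x))$ is bi-Lipschitz, preserves rays, and takes $K$ onto $K_t$. We have $\Phi_t=\mathrm{id}+tV+O(t^2)$ in $W^{1,\infty}$, with $V=-\zeta\psi\,x$. We use \eqref{Jint} and differentiate the transported equation, as in \cite[Section 5.3]{HP}. Since $\Phi_t$ is the identity on the support of $g$, the derivative of $J(K_t)$ at $0$ is
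$$\int_K \Big(p\operatorname{div}V+\big(DV+DV^T-(\operatorname{div}V)I\big)\nabla w\cdot\nabla p\Big).$$
We have $w,p\in H^2(K)$, $\Delta w=-1$ and $V\Delta p=0$. So the integrand is the divergence of
$$(V\cdot\nabla w)\nabla p+(V\cdot\nabla p)\nabla w+(p-\nabla w\cdot\nabla p)V .$$
The derivative therefore equals $\int_{\Gamma}Q\,V\cdot\nu\dd\Hd=-J(K)\int\psi\dd\mu$.

Next, let $z\in\partial(K|E)$ with $h_E(z)>0$. The gauge $\rho_{t,E}(z)$ of $K_t|E$ is the minimum of $\rho+t\psi$ on $z+E^\perp$. If $x_t$ is a minimum point, then
$$1+t\psi(x_t)\le\rho_{t,E}(z)\le1+t\psi(y_E(z)).$$
As $t\to0$, every limit point of $x_t$ lies in $\ov K$ and projects to $z$, so $x_t\to y_E(z)$. Since
$$\Hm^k(K_t|E)=\frac1k\int_{\partial(K|E)}\rho_{t,E}^{-k}\,h_E\dd\Hm^{k-1},$$
dominated convergence and \eqref{proj} show that $G_k(K_t)$ has right derivative $-kG_k(K)\int\psi\dd\lambda$.
\end{proof}

\section{Boundary behaviour of the gradients at points of zero curvature}\label{s4}

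The next lemma is a version, with the pole on the boundary, of Borell's convexity theorem for the Green function \cite{Bo}. We prove it by the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lemma}\label{lP}
If $K\in\FF$, then $P^{-1/(d-1)}$ is convex in $K$.
\end{lemma}

\begin{proof}
The function $u=P^{-1/(d-1)}$ solves $u\Delta u=d|\nabla u|^2$ in $K$. Put $u(0)=0$, and $u=+\infty$ outside $K\cup\{0\}$. Then $u$ is lower semicontinuous with bounded domain. Hence its convex envelope $v$ is lower semicontinuous, and the infimum over convex combinations which defines $v$ is attained. Since $K\cup\{0\}$ is convex, $v=+\infty$ on $\partial K\sm\{0\}$. The function $P_0^{-1/(d-1)}$ is a multiple of $x_d|x/x_d|^{d/(d-1)}$, so it is convex, and it lies below $u$. Therefore $v^{1-d}\le P_0$ in $K$.

Fix $x\in K$. Discarding the origin from an optimal combination, we have
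$$x=\sum t_ix_i,\qquad v(x)=\sum t_iu(x_i),\qquad x_i\in K,\quad t_i>0,\quad \sum t_i\le1 .$$
An affine function supporting $v$ at $x$ touches $u$ from below at each $x_i$. So all the $\nabla u(x_i)$ are equal to one vector $\xi$. Put $c_i=u(x_i)/v(x)$, so that $\sum t_ic_i=1$, and define $\phi(x+y)=\sum t_iu(x_i+c_iy)$ for small $y$. Then $\phi\ge v$, $\phi(x)=v(x)$, $\nabla\phi(x)=\xi$, and
$$\Delta\phi(x)=\sum t_ic_i^2\frac{d|\xi|^2}{u(x_i)}=\frac{d|\xi|^2}{\phi(x)} .$$
Thus $\phi^{1-d}$ touches $v^{1-d}$ from below at $x$, and its Laplacian vanishes there. Any smooth function touching the continuous function $v^{1-d}$ from above at $x$ then has nonnegative Laplacian at $x$. So $v^{1-d}$ is subharmonic.

The function $v^{1-d}-P$ tends to $0$ on $\partial K\sm\{0\}$. It is at most $P_0-P$, which tends to $0$ at the origin. Hence $v^{1-d}\le P$, that is, $v\ge u$.
\end{proof}

The power concavity of $w$ and $P$ improves when one passes to their normal derivatives.

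\begin{lemma}\label{lconc}
Let $K\in\FF$ be symmetric. Let $y\ne0$ be a point of $\partial D$ near which $\partial K$ is smooth, and assume that $\kappa(y)=0$. Then, with derivatives taken at $y$ with respect to arclength on $\partial D$,
\begin{equation}\label{ab}
(\log a)''\le-\big((\log a)'\big)^2,\qquad(\log b)''\le\tfrac1d\big((\log b)'\big)^2 .
\end{equation}
Assume also that $k\ge2$, and that $r\neq0$ at $y$ if $j\ge1$. Then $\mathcal A=\log(a|r|^j)$ satisfies
\begin{equation}\label{AA}
\mathcal A''\le-\frac{\mathcal A'^2}{j+1},
\end{equation}
and $(Q|r|^j)^{-1/(k-1)}$ has nonnegative second derivative at $y$.
\end{lemma}

\begin{proof}
Let $(u,\beta)$ be $(w,-\frac12)$ or $(P,\frac1{d-1})$. The concavity of $w^{1/2}$ and Lemma \ref{lP} say that
$$\partial^2_{\xi}\log u\le\beta(\partial_\xi\log u)^2\quad\text{in $D$, for every }\xi\in\R^2.$$
Use Cartesian coordinates $(t,n)$ centred at $y$, along the tangent and the inner normal. The boundary is a graph $n=\varphi(t)=O(t^3)$. By Hopf's lemma $u=(n-\varphi(t))e^{\ell(t,n)}$ with $\ell$ smooth. Along the boundary $\log|\nabla u|=\ell(t,0)+O(t^3)$, and the arclength is $t+O(t^5)$.

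We apply the inequality at $(0,n)$ with $\xi=(1,\tau n)$, and let $n\to0$. This gives, at $y$,
$$\ell_{tt}\le\tau^2+\beta(\tau+\ell_t)^2\qquad\text{for all }\tau\in\R .$$
Minimising in $\tau$ we get $\ell_{tt}\le\frac\beta{1+\beta}\ell_t^2$, which is \eqref{ab}.

Since $r''=0$ at $y$, we have $(\log|r|)''=-((\log|r|)')^2$. So \eqref{AA} follows from \eqref{ab} and the Cauchy--Schwarz inequality. Put $\mathcal B=\log b$. As $d=(k-1)+(j+1)$, the Cauchy--Schwarz inequality also gives
$$\mathcal B''\le\frac{\mathcal B'^2}{d}\le\frac{(\mathcal A'+\mathcal B')^2}{k-1}+\frac{\mathcal A'^2}{j+1}.$$
Hence $(\mathcal A+\mathcal B)''\le(\mathcal A'+\mathcal B')^2/(k-1)$, which is the last assertion.
\end{proof}

\section{A free boundary problem for a symmetric maximiser}\label{s5}

We first select a symmetric maximiser, following the argument given in \cite{BBN} for the volume and the perimeter.

The maximum stress of a convex set is at most half its width. So $c_{d,k}$ is finite, and along a maximising sequence for \eqref{pb} the widths, and hence the inradii, are bounded below. A convex set with inradius $\varrho$ and diameter $\ell$ has $G_k\ge C_d^{-1}\varrho^{k-1}\ell$, so the diameters are bounded. Blaschke's selection theorem and (F2) give a maximiser $\Om$. By (F1) and (F3) we may assume that $\Om\in\FF$ and $J(\Om)=c_{d,k}$.

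Let $K\in\FF$ be obtained by replacing each horizontal section of $\Om$ by the ball of equal measure centred on $\R e_d$. This symmetrisation does not increase intrinsic volumes \cite[Section 10.3]{Sc}, so $G_k(K)\le1$. The comparison theorem of \cite{ATDL} gives $\max_{x'}w_\Om(x',t)\le w_K(te_d)$, so $J(K)\ge c_{d,k}$. On the other hand $J\le c_{d,k}G_k^{1/k}$ on $\FF$. Consequently
\begin{equation}\label{Kmax}
K\in\FF\text{ is symmetric},\qquad G_k(K)=1,\qquad J(K)=\|\nabla w_K\|_\infty=c_{d,k}=\max_{\FF}J\,G_k^{-1/k}.
\end{equation}
This set $K$ is fixed until the end of Section \ref{s7}. In the next proof, the function $\Lambda$ is the Lagrange multiplier of the convexity constraint, in the sense of Lamboley and Novruzi \cite{LN}.

\begin{proposition}\label{pEL}
We have $\mu=\lambda$.
\end{proposition}

\begin{proof}
Let $\mm$ be the signed measure on $\partial D$, even in $r$, whose image under $(r,z)\mapsto(|r|,z)$ equals the image of $\mu-\lambda$ under $y\mapsto(|y'|,y_d)$. It has total mass zero. It has no positive atom, because $\mu$ is absolutely continuous. Define the continuous function
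$$\Lambda(\eta)=\int(r-\eta z)_+\dd\mm(r,z),\qquad\eta\in\R .$$
By \eqref{Kmax} and Lemma \ref{lvar}, applied to $\psi=(x_d)_+$ and to $\psi=(|x'|-\eta x_d)_+$,
\begin{equation}\label{signs}
\int z\dd\mm\ge0,\qquad\Lambda(\eta)\ge0\quad\text{for }\eta\ge0 .
\end{equation}

The function $f(\xi)=\rho(\xi e_1+e_d)$ is positive, even and convex, and $f(\xi)/\xi\to1/r_0$ as $\xi\to+\infty$. So $f(\xi)=f(0)+\int(|\xi|-\eta)_+\dd\vartheta(\eta)$ for a positive measure $\vartheta$ on $[0,\infty)$ of mass $1/r_0$. Since $\rho=1$ on $\ov\Gamma$, we have
$$1=f(0)z+\int(|r|-\eta z)_+\dd\vartheta(\eta)\quad\text{on the support of }\mm .$$
Integrating against $\mm$ gives $0=f(0)\int z\dd\mm+2\int\Lambda\dd\vartheta$. By \eqref{signs} both terms vanish. As $\Lambda(-\eta)=\Lambda(\eta)+\eta\int z\dd\mm$, the function $\Lambda$ is even and nonnegative, and it vanishes on the support of $f''$.

Moreover $\Lambda(\eta)\to r_0\,\mm(\{(r_0,0)\})\le0$ as $\eta\to+\infty$. Hence $\mm$ does not charge the rim, and $\Lambda(\pm\infty)=0$. In the sense of distributions, $\Lambda''$ is the image of $z\,\mm$ under the bijection $(r,z)\mapsto r/z$ from $\partial D\cap\{z>0\}$ to $\R$. It therefore suffices to prove that $\Lambda=0$.

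Assume that $I$ is a component of $\{\Lambda>0\}$. Then $f$ is affine on $I$, so $I$ corresponds to an open segment of $\partial D$, near which $\partial K$ is smooth. On $I$ the function $\Lambda''$ is smooth, and has the sign of $Q-c\,\sigma_j$ for a constant $c>0$.

The set $\{\eta\in I:\Lambda''(\eta)>0\}$ is an interval. Indeed, if $\sigma_j=0$ on the segment, this set is $I$ by Hopf's lemma. Otherwise $k\ge2$, $\sigma_j$ is a positive multiple of $|r|^{-j}$, and the segment does not meet the axis if $j\geq1$. The set in question is then a sublevel set of $(Q|r|^j)^{-1/(k-1)}$, which is convex along the segment by Lemma \ref{lconc}.

Next, $\Lambda$ is not concave near either end of $I$. At an infinite end this holds because $\Lambda$ is positive and tends to $0$. At a finite left end $\eta_0$, concavity would give $\Lambda'(\eta_0^+)>0$, whereas $\Lambda\ge0$ gives $\Lambda'(\eta_0^-)\le0$. Then $\mm$ would have a positive atom. A finite right end is treated in the same way.

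So $\Lambda''>0$ at points arbitrarily close to both ends of $I$, and therefore on all of $I$. Thus $\Lambda$ is convex and positive on $I$ and tends to zero at both ends, which is impossible.
\end{proof}

\section{Regularity of the free boundary}\label{s6}

This section is devoted to the following statement.

\begin{proposition}\label{preg}
The set $K$ satisfies assertions 2 and 3 of Theorem \ref{thA}.
\end{proposition}

We need the classical expansion of a holomorphic function at a point where the boundary condition changes type. We include a proof.

\begin{lemma}\label{lmixed}
Let $n\in\{0,1\}$ and $0<\alpha<\frac12$. Let $f$ be holomorphic in the upper unit half-disc, and continuous on its closure except possibly at $0$. Assume that $\im f$ is bounded and $\re f$ is bounded above. Assume also that $\im f|_{[-1,0)}$ and $\re f|_{(0,1]}$ are $C^{n,\alpha}$ up to $0$. Then, for some $A\in\R$, the function $f(\zeta)-iA\zeta^{1/2}$ is $C^{n,\alpha}$ up to the boundary near $0$.
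\end{lemma}

\begin{proof}
We subtract from $f$ the Schwarz integral of a compactly supported $C^{n,\alpha}$ extension of $\im f|_{[-1,0)}$, and then a real polynomial. We may thus assume that $\im f=0$ on $[-1,0)$ and $\re f(\xi)=O(\xi^{n+\alpha})$ for $\xi>0$. By reflection, $f$ extends to the disc slit along $[0,1)$.

The function $U(\omega)=\re f(\omega^2)$ is harmonic and bounded above in the upper half-disc, with boundary values $O(|\omega|^{2n+2\alpha})$ for real $\omega\neq0$. By the Herglotz representation, it is a bounded function plus a multiple of $\im(1/\omega)$. Since $\im f$ is bounded, $|f'(\zeta)|\le C/|\zeta|$ on the negative axis near $0$. Thus $U(i\tau)=O(|\log\tau|)$ and the multiple is zero.

As $2n+2\alpha$ is less than $3$ and is not an integer, expanding the Poisson integral gives
$$U(\omega)=-A\im\omega+B\im\omega^2+O(|\omega|^{2n+2\alpha}).$$
In other words $\re(f-iA\zeta^{1/2})-B\im\zeta=O(|\zeta|^{n+\alpha})$. Rescaled Schauder estimates on slit dyadic annuli bound the derivative of order $n+1$ of $f-iA\zeta^{1/2}$ by $C(\im\zeta)^{\alpha-1}$ near $0$. This implies the assertion.
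\end{proof}

\begin{proof}[Proof of Proposition \ref{preg}]
By Lemma \ref{lP}, the superlevel sets of $P$ are convex. Also $\nabla P\ne0$ in $K$, since the convex function $P^{-1/(d-1)}$ does not attain its infimum there. By symmetry $P_r\le0$ for $r>0$. We may therefore extend $b$ and $\theta$ to $D\cap\{r>0\}$ by writing
\begin{equation}\label{angle}
(P_r,P_z)=b\,(-\sin\theta,\cos\theta),\qquad b>0,\quad0\le\theta\le\pi .
\end{equation}
For the asymptotic formula in assertion 3, it suffices to show that $s^{-\alpha_*}\theta(s)$ has a positive limit at the rim. Below, $\alpha\in(0,\frac12)$ is an exponent which may decrease from line to line.

\medskip\noindent\underline{Step 1. The case $j\ge1$.}
By Proposition \ref{pEL}, $\lambda$ is absolutely continuous. In view of \eqref{Theta}, $\theta$ has no jump on $[0,L)$, and none at $L$ if $k=1$. In particular $\theta(0)=0$. There is no flat part at the top, since $\lambda$ would vanish on it and $\mu$ would not. Thus $0<\theta<\pi$ on $(0,L)$.

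On this interval the measure \eqref{Theta} equals $c^{-1}Qr^{d-2}\dd s$ for a constant $c>0$. Hence $\theta$ is locally Lipschitz there, and almost everywhere
\begin{equation}\label{ode}
Q=c\,\sigma_j=c\binom{d-2}{j}\Big(\frac{\sin\theta}r\Big)^j+c\binom{d-2}{j-1}\Big(\frac{\sin\theta}r\Big)^{j-1}\kappa .
\end{equation}
Multiplying by $r^{d-2}\cos\theta$, and using $j\binom{d-2}j=(k-1)\binom{d-2}{j-1}$, we get
\begin{equation}\label{ode2}
(r^{k-1}\sin^j\theta)'=c_1\,Q\,r^{d-2}\,r',\qquad c_1>0 .
\end{equation}
The function $r^{k-1}\sin^j\theta$ tends to $0$ at both ends. Near the pole we may regard $Q$ as a function of $r$, and integration gives
\begin{equation}\label{pole}
\Big(\frac{\sin\theta}r\Big)^j=c_1\int_0^1Q(\tau r)\,\tau^{d-2}\dd\tau .
\end{equation}
As $Q$ is bounded, $\sin\theta\le Cr$ near the pole, and \eqref{ode2} shows that $\sin^j\theta$ is Lipschitz on $(0,L)$. Hence $\theta\in C^{0,1/j}([0,L])$ with $\theta(L)=\pi$, and $K$ is of class $C^{1,1/j}$.

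By the Schauder estimates and Hopf's lemma in $C^{1,\alpha}$ domains, $Q$ is H\"older continuous and positive on $\ov\Gamma$. Integrating \eqref{ode2} from the rim shows that $\theta(s)^j/s$ has a positive limit, which proves assertion 3. By \eqref{pole}, $\sin\theta/r$ is positive and locally H\"older continuous on $(0,L]$. By \eqref{ode}, $\kappa$ is locally H\"older continuous on $(0,L]$ as well. The two agree at the pole by l'H\^opital's rule, so $\Gamma\in C^{2,\alpha}$.

The equation $\sigma_j=Q/c$ is elliptic, since the principal curvatures are nonnegative and at least $j$ of them are positive. If $\Gamma\in C^{n,\alpha}$ with $n\ge2$, then $Q\in C^{n-1,\alpha}$, and so $\Gamma\in C^{n+1,\alpha}$. Thus $\Gamma$ is smooth.

\medskip\noindent\underline{Step 2. The case $j=0$, away from the rim.}
Proposition \ref{pEL} now says that $Q=c$ almost everywhere on $\Gamma$. Since $b$ is bounded, $a$ is bounded below on $\Gamma$. By (F1) there is no corner in $\ov\Gamma$, so $K$ is of class $C^1$. As in \cite{BMMTV}, we pass to a one-phase problem through the quotient $w/P$. We use three known results, all of them local.
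\begin{itemize}
\item[(a)] Let $u>0$ be harmonic and let $\Delta v$ be bounded, both functions vanishing on a Lipschitz boundary with small Lipschitz constant. Then $v/u$ is H\"older continuous up to the boundary \cite[Theorem 1.1]{RT}.
\item[(b)] If moreover the boundary is $C^{1,\alpha}$ and $\Delta v\in C^{0,\alpha}$, then $v/u\in C^{1,\alpha}$ up to the boundary \cite[Theorem 2.4]{DS}.
\item[(c)] Let $u\ge0$ be continuous with $\Delta u=q\,\Hd|_{\partial^*\{u>0\}}$, where $q$ is positive and H\"older continuous. Assume that the averages of $u$ on small spheres centred on $\partial\{u>0\}$ are comparable to the radius. Then the reduced boundary $\partial^*\{u>0\}$ is $C^{1,\alpha}$. It is $C^{2,\alpha}$ if $q\in C^{1,\alpha}$ \cite[Section 8]{AC}, \cite{KN}.
\end{itemize}
By (a), $w/P$ is H\"older continuous near $\ov\Gamma$. Almost everywhere on $\Gamma$ it equals $a/b=c/b^2$, so it is positive on $\ov\Gamma$. Put $q=(cP/w)^{1/2}$. Then $b=q$ almost everywhere on $\Gamma$, and the extension of $P$ by zero satisfies $\Delta P=q\,\Hd|_\Gamma$ in $\HH$. The condition on averages in (c) follows from this equation, because $\Gamma$ is $C^1$. Hence $\Gamma\in C^{1,\alpha}$. Then (b) gives $q\in C^{1,\alpha}$, and (c) gives $\Gamma\in C^{2,\alpha}$.

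\medskip\noindent\underline{Step 3. Analyticity, for all $j$.}
We use the hodograph method of \cite{KNS}. At a point of $\Gamma$, rotate the coordinates so that $\nabla w$ is a positive multiple of $e_d$. Take $y=(x',w(x))$ as new variables, and write $x_d=\phi(y)$ and $P(x)=\Pi(y)$. Since $x_d$ and $P$ are harmonic, both $f=\phi$ and $f=\Pi$ solve
$$\sum_{i,l}A_{il}(\nabla\phi)\,\partial_{il}f=\partial_df\quad\text{in }\{y_d>0\}.$$
Here $A_{il}=\nabla_xy_i\cdot\nabla_xy_l$ is positive definite and is an analytic function of $\nabla\phi$. On $\{y_d=0\}$ we have
$$\Pi=0,\qquad\frac{(1+|\nabla'\phi|^2)\,\partial_d\Pi}{(\partial_d\phi)^2}=c\,\sigma_j(\nabla'\phi,\nabla'^2\phi).$$

The principal part of the linearised system is diagonal. Consider a solution $(\dot\phi,\dot\Pi)$ of the frozen principal part which oscillates in $y'$ with nonzero frequency and decays in $y_d$. The first boundary condition forces $\dot\Pi=0$. The principal part of the second one is then $\partial_d\dot\phi=0$ if $j=0$, and a tangential elliptic equation of second order for $\dot\phi$ if $j\ge1$. In both cases $\dot\phi=0$. So the complementing condition holds.

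Morrey's theorem \cite[Section 6.8]{Mo}, \cite{KNS} states that solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to a flat boundary. The initial regularity required is provided by Steps 1 and 2. Hence $\Gamma$ is analytic, and so are $w$ and $P$ up to $\Gamma$. In particular $\theta$ is not constant on any subinterval of $(0,L)$, and $0<\theta<\pi$ there.

\medskip\noindent\underline{Step 4. The case $j=0$, at the rim.}
We identify $(r,z)$ with $r+iz$, and work in $D$ near the point $r_0$. Using \eqref{angle}, put
$$F=\log(P_z+iP_r)=\log b-i\theta .$$
Its imaginary part is bounded and its real part is bounded above. We have $\im F=0$ on the flat part, and $\re F=\log q$ on $\Gamma$. The equation $P_{rr}+P_{zz}=-(d-2)P_r/r$ gives
\begin{equation}\label{dbar}
\ov\partial F=-\frac{(d-2)P_r}{2r(P_r-iP_z)}.
\end{equation}
The right-hand side is a smooth function of $r$ and $\theta$, so it is bounded. Let $S$ be the Cauchy transform of a bounded, compactly supported extension of it. Then $S$ is H\"older continuous and $F-S$ is holomorphic.

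Let $\Xi$ map the upper half-plane conformally onto $D$, with $\Xi(0)=r_0$. Near this point $\Xi$ and its inverse are H\"older continuous \cite[Chapter 3]{Po}. The negative axis is sent to the flat part, and the positive axis to $\Gamma$. After a dilation, Lemma \ref{lmixed} applies to $(F-S)\circ\Xi$ with $n=0$. So $F$ is H\"older continuous up to the rim, and $K$ is of class $C^{1,\alpha}$.

We repeat the argument with this information. By (b), $q$ is $C^{1,\alpha}$ near the rim. By the Kellogg--Warschawski theorem, $\Xi$ is $C^{1,\alpha}$ with $\Xi'(0)\neq0$. The right-hand side of \eqref{dbar} is now H\"older continuous, so we may choose $S\in C^{1,\alpha}$. Lemma \ref{lmixed} with $n=1$ gives
$$F\circ\Xi(\zeta)-iA\zeta^{1/2}\in C^{1,\alpha}.$$
Hence $\theta\in C^{0,1/2}$, and $s^{-1/2}\theta(s)$ has a positive limit provided that $A\ne0$.

Suppose that $A=0$. Then $Q=b^2w/P=c\,e^{2\re F}/q^2$ is $C^1$ along $\partial D$ near the rim. It is constant on $\Gamma$, so its derivative vanishes at the rim. On the flat radius $0<r<r_0$, the function $Q^{-1/(d-1)}$ is positive, and it is convex by Lemma \ref{lconc}. It tends to $0$ as $r\to0$, because $b\to\infty$. So its derivative at $r_0$ is positive, which is a contradiction. This proves assertion 3 for $j=0$.

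\medskip\noindent\underline{Step 5. Positive curvature away from the pole.}
We know that $\sin\theta/r>0$ on $(0,L)$. If $k=1$, then $\kappa>0$ by \eqref{ode}. Let $k\ge2$, and suppose that $\kappa(s_0)=0$ for some $s_0\in(0,L)$. Then $\kappa'(s_0)=0$, since $\kappa\ge0$. By \eqref{ode}, which also holds for $j=0$, the function $Q(r/\sin\theta)^j$ has a minimum at $s_0$. With $\mathcal A=\log(ar^j)$ and $\mathcal B=\log b$, this gives $\mathcal A'+\mathcal B'=0$ and $\mathcal A''+\mathcal B''\ge0$ at $s_0$. By \eqref{ab} and \eqref{AA},
$$\frac{\mathcal B'^2}{j+1}\le-\mathcal A''\le\mathcal B''\le\frac{\mathcal B'^2}d .$$
Since $j+1<d$, we conclude that
\begin{equation}\label{Bflat}
\mathcal B'(s_0)=\mathcal B''(s_0)=0 .
\end{equation}

We exclude this by a computation of constant rank type, in the spirit of \cite{CF}. In $D$, near the point in question, put $T=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. Subscripts denote derivatives along these fields, and $\Delta$ is now the Laplacian in $(r,z)$. The curvature of the level curves of $P$ is $\kappa=\theta_T\ge0$. Set
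$$W=\theta_N,\qquad X=(d-2)\frac{\sin\theta}r\ge0,\qquad Y=\frac{\cos\theta}r .$$
The symmetry of $D^2P$ and the equation for $P$ read $(\log b)_T=-W$ and $(\log b)_N=\kappa+X$. So $\nabla\log b$ is the rotation by a right angle of $\nabla\theta+XT$, which is therefore divergence free. This gives
$$\Delta\theta=X(Y-W)-(d-2)Y\kappa .$$
Differentiating $\kappa=T\cdot\nabla\theta$ and $W=N\cdot\nabla\theta$, we find
\begin{gather}
D^2\theta(T,T)=\kappa_T-\kappa W,\qquad D^2\theta(T,N)=\kappa_N-W^2=W_T+\kappa^2,\label{comm}\\
\Delta\kappa=(\Delta\theta)_T+W\Delta\theta-\kappa|\nabla\theta|^2+2\kappa D^2\theta(T,N)+2WD^2\theta(N,N).\notag
\end{gather}
Write $\equiv$ for equality up to a linear combination of $\kappa,\kappa_T,\kappa_N$ with bounded coefficients. Then $D^2\theta(N,N)\equiv\Delta\theta$, $X_T\equiv-XY$, $Y_T\equiv-Y^2$ and $W_T\equiv-W^2$. Hence
$$\Delta\kappa\equiv(\Delta\theta)_T+3W\Delta\theta\equiv-2X(Y-W)^2\le0 .$$
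By Step 3, $\kappa$ does not vanish identically near our point. The strong maximum principle and Hopf's lemma give $\kappa_N>0$ there. But \eqref{Bflat} says that $W=W_T=0$ at this point, so $\kappa_N=0$ by \eqref{comm}. This is a contradiction.

\medskip\noindent\underline{Step 6. Positive curvature at the pole.}
All principal curvatures are equal at the pole. If $j\ge1$ they are positive by \eqref{ode}. Let $j=0$, and suppose that they vanish. Near the pole, $Z=-P_r/r\ge0$ is an analytic function of $(r^2,z)$, and it solves
$$Z_{rr}+\frac drZ_r+Z_{zz}=0 .$$
It thus defines a harmonic function on a smooth domain of revolution in $\R^{d+2}$. It is not identically zero, and at the pole $Z=-P_{rr}=0$. By Hopf's lemma, $b''=-P_{rrz}=Z_z<0$ at the pole. There we also have $a'=b'=0$ by symmetry, and $a''\le0$ by \eqref{ab}. So $Q''<0$, which contradicts $Q=c$.
\end{proof}

\section{Proofs of Theorems \ref{thA}, \ref{thB} and \ref{thC}}\label{s7}

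We first prove Theorems \ref{thB} and \ref{thC}, with $K$ the set in \eqref{Kmax}. Let $\Om\subset\HH$ be bounded and open with $G_k(\Om)=1$, and put $\eps=1-J(\Om)/c_{d,k}$. Lemma \ref{lcomp} and Proposition \ref{pEL} give
$$\eps\ge\int\!\!\int_0^\infty(1_K-1_\Om)(sy)\dd s\dd\mu(y),\qquad0\le\int\!\!\int_0^\infty(1_K-1_\Om)(sy)\,s^{k-1}\dd s\dd\mu(y).$$
For $y\in\Gamma$, the point $sy$ lies in $K$ exactly when $s<1$. Subtracting, we obtain
\begin{equation}\label{deficit}
\eps\ge\int\!\!\int_0^\infty1_{\Om\triangle K}(sy)\,|1-s^{k-1}|\dd s\dd\mu(y)\ge0 .
\end{equation}
By scaling,
\begin{equation}\label{Jall}
J(\Om)\le c_{d,k}\,G_k(\Om)^{1/k}\qquad\text{for every bounded open set }\Om\subset\HH .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
Take the supporting hyperplane of $\operatorname{conv}\Om$ nearest to $x$ as $\partial\HH$. It then suffices to prove that $w_\Om\le c_{d,k}G_k(\Om)^{1/k}x_d$ when $\Om\subset\HH$. By exhaustion we may assume that $\Om$ is smooth and $\ov\Om\subset\HH$.

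The quotient $w_\Om/x_d$ attains its maximum $M$ at some $\ov x\in\Om$, and $\nabla w_\Om(\ov x)=Me_d$. Let $\Om'=\Om\cap\{x_d>\ov x_d\}$. On $\partial\Om'$ we have $w_\Om\le M\ov x_d=w_\Om(\ov x)$. By the maximum principle, $w_{\Om'}\ge w_\Om-w_\Om(\ov x)$ in $\Om'$. Hence \eqref{Jall} gives
$$M\le J(\Om'-\ov x)\le c_{d,k}G_k(\Om)^{1/k}.$$
Sharpness follows by taking $\Om=K$ and $x=te_d$ with $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Constants denoted by $C$ depend only on $d$ and $k$. For $y\in\Gamma$, let $\ell(y)$ be the measure of $\{s>0:sy\in\Om\triangle K\}$. We first prove that
\begin{equation}\label{ell}
\int\ell\dd\mu\le C\sqrt\eps .
\end{equation}

\smallskip\noindent{\bf Case 1: $k\ge2$.} We have $|1-s^{k-1}|\ge|1-s|$, and the integral of $|1-s|$ over a set of measure $\ell$ is at least $\ell^2/4$. So \eqref{deficit} gives $\int\ell^2\dd\mu\le4\eps$, and \eqref{ell} follows.

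\smallskip\noindent{\bf Case 2: $k=1$.} By \eqref{cG}, $\int\ell\dd\mu\le2$. We may therefore assume that $\eps<1$, so that $0\in\ov\Om$. By Proposition \ref{preg}, the Gauss map is a diffeomorphism from $\Gamma$ onto $\Sigma=\mathbb S^{d-1}\sm\{-e_d\}$. Let $y(u)$ be its inverse, and let $H(u)=y(u)\cdot u$ be the support function of $K$. It is Lipschitz, and comparable to the angle $\theta$ between $u$ and $-e_d$. The measure $\mu=\lambda$ becomes the probability measure on $\Sigma$ proportional to $H\dd u$. We write $\|\cdot\|$ for the norm of $L^1(\mu)$.

Locally Lipschitz functions $f\in L^1(\mu)$ satisfy
\begin{equation}\label{poinc}
\Big\|f-\int f\dd\mu\Big\|\le C\int H|\nabla f|\dd\mu .
\end{equation}
This follows from the usual Poincar\'e and trace inequalities on $\{\theta>1\}$, together with the bound
$$\int_0^1|f(\theta)-f(1)|\,\theta^{d-1}\dd\theta\le\int_0^1|f'(\theta)|\,\theta^d\dd\theta$$
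along each meridian.

Put $M(u)=H(u)^{-1}\sup_{x\in\Om}x\cdot u\ge0$. Since $\Om$ is connected and $G_1(\Om)=G_1(K)$, we have $\int M\dd\mu=1$. Give $\Sigma$ the complete metric $|\mathrm du|/H(u)$. Let $M_\tau(u)$ be the minimum of $M$ on the closed ball of centre $u$ and radius $\tau$ for this metric.

Let $u'$ be at distance at most $\delta\le1$ from $u$. Then $H(u')$ and $H(u)$ are comparable, and $|u'-u|\le C\delta H(u')$. By \eqref{ode}, the principal radii $1/\kappa$ and $r/\sin\theta$ are at most $C/H$. Hence $|y(u')-y(u)|\le C\delta$, and
$$H(u')-y(u)\cdot u'\le\big(y(u')-y(u)\big)\cdot(u'-u)\le C\delta^2H(u').$$
Consequently $sy(u)\in\Om$ implies $(1-C\delta^2)s\le M_\delta(u)$. Let $S(u)$ be the measure of $\{s>0:sy(u)\in\Om\}$. Then $(1-C\delta^2)S\le M_\delta$, while $\int S\dd\mu\ge1-\eps$ by \eqref{cJ}. It follows that
$$\eta:=\|M-M_\delta\|=1-\int M_\delta\dd\mu\le\eps+C\delta^2 .$$

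The function $M_\tau(u)$ is locally Lipschitz in $(\tau,u)$. We have $M_{\tau+t}(u)\le M_\tau(u')$ whenever $u'$ is within distance $t$ of $u$. Hence $-\partial_\tau M_\tau\ge H|\nabla M_\tau|$ almost everywhere. Since $\|M-M_\tau\|\le\eta$ for $\tau\le\delta$, inequality \eqref{poinc} gives
$$C\eta\ge\int_0^\delta\Big\|M_\tau-\int M_\tau\dd\mu\Big\|\dd\tau\ge\delta\big(\|M-1\|-2\eta\big).$$
Thus $\|M-1\|\le C(\eps/\delta+\delta)$ for all $\delta\in(0,1]$, and so $\|M-1\|\le C\sqrt\eps$. Finally, $sy(u)\in\Om$ implies $s\le M(u)$. Therefore $\ell\le(M-S)+|M-1|$, and \eqref{ell} follows.

\smallskip\noindent{\bf Passage to the volume.} The function $Q$ is bounded below on $\Gamma$, and $\mathrm dx=s^{d-1}h(y)\dd s\dd\Hd(y)$ for $x=sy$. So \eqref{ell} gives
\begin{equation}\label{near}
|(\Om\triangle K)\cap B_R|\le C_R\sqrt\eps\qquad\text{for every }R>0 .
\end{equation}
By \eqref{cG}, $G_k(\Om\cap K)\ge1-k\int\ell\dd\mu$. Hence
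$$\int\Hm^k\big((\Om|E)\sm(K|E)\big)\dd E\le G_k(\Om)-G_k(\Om\cap K)\le C\sqrt\eps .$$
Choose an orthonormal basis uniformly at random. Let $\Om_0$ be the set of $x\in\Om$ whose projection on every coordinate $k$-plane $E$ lies outside $K|E$. By the Loomis--Whitney inequality \cite{LW}, the volume of a set raised to the power $k/d$ is at most the geometric mean of the measures of its projections on these planes. It is therefore at most their arithmetic mean. Taking expectations, we get $|\Om|\le1$, and then
$$\mathbb E|\Om_0|\le\mathbb E|\Om_0|^{k/d}\le C\sqrt\eps .$$
Fix $R$, depending only on $K$, so large that $K\subset B_R$ and each point of $\Om\sm B_R$ belongs to $\Om_0$ with probability at least $\frac12$. Then $|\Om\sm B_R|\le C\sqrt\eps$. Together with \eqref{near} this gives $|\Om\triangle K|^2\le C\eps$, which is the stated inequality.

\smallskip\noindent{\bf Optimality of the exponent.} Let $V$ be a smooth vector field supported near one point of $\Gamma$, with $V\cdot\nu\not\equiv0$. Since the curvatures are positive, $(\mathrm{id}+tV)(K)$ is convex for small $|t|$. Let $\Om_t$ be its dilate with $G_k(\Om_t)=1$. The function $J(\Om_t)$ is smooth in $t$ and maximal at $0$, so $\eps=O(t^2)$. On the other hand $|\Om_t\triangle K|$ is of order $|t|$, because $V\cdot\nu$ is not a constant multiple of $h$.
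\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The set $K$ of \eqref{Kmax} is a symmetric solution, and it satisfies assertions 2 and 3 by Proposition \ref{preg}. Let $\Om$ be any solution, and let $y$ be any of its fail points. After a rigid motion, $y=0$ and $\Om\subset\HH$. By (F1), $J(\Om)=c_{d,k}$. Theorem \ref{thC} gives $|\Om\triangle K|=0$, so $\Om=K$, both sets being open and convex. This proves uniqueness. It also shows that every fail point is the centre of the only flat part of the boundary.
\end{proof}

\section{Further remarks: other constraints and open problems}\label{s8}

\noindent{\bf The diameter and circumradius constraints.} The existence of maximisers for these two constraints is proved in \cite[Section 7]{BBN}. Lemma \ref{lcomp} gives their uniqueness.

\begin{proposition}
Among bounded open convex subsets of $\R^d$ with given diameter, or with given circumradius, the maximiser of the maximum stress is unique up to rigid motions.
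\end{proposition}

\begin{proof}
Let $K_0,K_1$ be maximisers, with maximum stress $c_*$. By (F1) and (F3) we may assume that $K_i\in\FF$ and $J(K_i)=c_*$. The Minkowski mean $K=\frac12(K_0+K_1)$ belongs to $\FF$. Both constraints are convex under Minkowski addition, so $J(K)\le c_*$.

Let $\rho_i$ be the gauge of $K_i$, and put $R_i=1/\rho_i$. On $\Gamma=\partial K\cap\HH$ we have $R_0+R_1\le2$. By \eqref{cJ},
$$2c_*\le J(K)\int(R_0+R_1)\dd\mu\le2c_* .$$
Almost every point of $\Gamma$ has an interior tangent ball, so $Q>0$ almost everywhere. Hence $R_0+R_1=2$ almost everywhere on $\Gamma$. Such a point $y$ is the midpoint of $R_0(y)y\in\ov K_0$ and $R_1(y)y\in\ov K_1$. So $\nu(y)$ is an outer normal to $K_i$ at $R_i(y)y$, for $i=0,1$. It follows that $\nabla\log\rho_0=\nabla\log\rho_1$ almost everywhere in $\HH$. Thus $K_1$ is a dilate of $K_0$, and the constraint forces $K_0=K_1$.
\end{proof}

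\smallskip\noindent{\bf Open problems.} Theorem \ref{thA} does not give the value of $c_{d,k}$. To our knowledge a formula is available only for $d=k=2$ \cite{Yo}. The constraints on the torsional rigidity and on the first Dirichlet eigenvalue considered in \cite{BBN} are not covered by our argument, since we have no analogue of \eqref{cG} for them.

\end{document}
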